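\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\Gr}{\op{Gr}}
\newcommand{\CH}{\op{CH}}
\newcommand{\Ch}{\op{Ch}}
\newcommand{\CHW}{\widetilde{\op{CH}}}
\newcommand{\Sq}{\op{Sq}^2}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\pp}{\mathrm{p}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cc}{\mathrm{c}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
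\newcommand{\sU}{\mathscr{U}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title{A short proof of the rules of oriented Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Wendt's description of the Chow--Witt rings of Grassmannians by even Young diagrams, over any field of characteristic $\neq 2$. No earlier computation of these rings is used. The additive structure, the torsion and the Steenrod squares come from one change of coordinates between two standard charts. The multiplication comes from comparing degrees on a resolved Schubert variety and on its double.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Schubert problem asks for the subspaces of a vector space which meet given flags in prescribed dimensions. Over an algebraically closed field, they are counted by a product in the Chow ring of a Grassmannian. Over other fields, a product in the Chow--Witt ring gives a finer answer, namely a quadratic form. The rules for such products were found by Wendt \cite{schubert}. His main result is that, apart from torsion, they are the classical rules for a Grassmannian of half the size. The purpose of this paper is to prove this by a short and direct argument.

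We fix a field $F$ of characteristic $\neq2$ and integers $1\leq k<n$, and put
\[
r=n-k,\quad a=\lfloor k/2\rfloor,\quad b=\lfloor r/2\rfloor,\quad X=\Gr(k,n),\quad G=\Gr(a,a+b).
\]
On any Grassmannian, $\sS$ and $\sQ$ are the tautological sub- and quotient bundle, and $\sO(1)=\det\sS^\vee$. The twists are $\sO(t)$ with $t\in\{0,1\}$. The Pontryagin class $\pp_i$ has degree $4i$; up to the sign $(-1)^i$, it is called $\pp_{2i}$ in \cite{schubert}. For a Young diagram $\alpha$, let $D\alpha$ be its double, in which each box becomes a $2\times2$ square, and put
\[
\fS_\alpha=\det\bigl(\pp_{\alpha_i+j-i}(\sQ)\bigr)_{i,j}\in\HH^{4|\alpha|}(X,\bW).
\]
As we recall in Section~\ref{sec:even}, an even diagram in the $k\times r$ frame consists of $\delta$ full rows, $\epsilon$ full columns and a double $D\alpha$ in the remaining $(k-\delta)\times(r-\epsilon)$ frame. There are four types, and to each we attach a class $\theta$:
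\begin{equation}\label{eq:types}
\begin{array}{c|cccc}
(\delta,\epsilon)&(0,0)&(0,1)&(1,0)&(1,1)\\\hline
\text{occurs for}&\text{all }k,r&k\text{ even}&r\text{ even}&k,r\text{ odd}\\
\theta&1&\ee(\sS)&\ee(\sQ)&\mathrm{R}
\end{array}
\end{equation}
Here $\ee$ is the Euler class and $\mathrm{R}\in\HH^{n-1}(X,\bW)$ is the class of the sub-Grassmannian $\Gr(k-1,n-2)$. The main theorem is the following, cf.\ \cite[Theorem 1.2 and Section 3]{schubert}.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The classes $\theta\fS_\alpha$ of the even diagrams form a $\op{W}(F)$-basis of $\bigoplus_t\HH^\bullet(X,\bW(\sO(t)))$. Each of them is, up to sign, the oriented class of the corresponding Schubert variety.
\item The assignment $\cc_i(\sS)\mapsto\pp_i(\sS)$, $\cc_i(\sQ)\mapsto\pp_i(\sQ)$ defines an isomorphism of $\op{W}(F)$-algebras
\[
\phi\colon\CH^\bullet(G)\otimes\op{W}(F)\xrightarrow{\cong}\HH^{4\bullet}(X,\bW),\qquad\sigma_\alpha\mapsto\fS_\alpha .
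\]
So the $\fS_\alpha$ multiply by the Littlewood--Richardson rule. All other products follow from the relations
\[
\ee(\sS)^2=\pp_a(\sS),\quad\ee(\sQ)^2=\pp_b(\sQ),\quad\ee(\sS)\ee(\sQ)=0,\quad\mathrm{R}^2=0
\]
among those classes $\theta$ which occur, and from $\theta\fS_\alpha=0$ if the corresponding diagram leaves the frame.
\item The torsion classes form an ideal in $\bigoplus_{j,t}\HH^j(X,\bI^j(\sO(t)))$ which is annihilated by $\op{I}(F)$. For each twist, they inject into $\Ch^\bullet(X)=\CH^\bullet(X)/2$.
\end{enumerate}
\end{theorem}

As in \cite[Proposition 2.2]{schubert}, the torsion classes, or $\op{I}(F)$-torsion classes, are the images of the Bockstein maps.\footnote{This is the reading under which (3) holds: over a finite field, for instance, the full annihilator of $\op{I}(F)$ is larger. Also, the source of $\phi$ is printed as a mod 2 Chow ring in \cite[Theorem 1.2]{schubert}; the intended coefficients are those of \cite[Proposition 3.1]{schubert}, used here.} The same argument yields the lifting criterion and the form of the refined counts, cf.\ \cite[Theorems 1.1 and 1.4]{schubert}. We write $\Sq_t$ for the Steenrod square twisted by $\sO(t)$.

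\begin{theorem}\label{thm:lift}
\begin{enumerate}
\item A class in $\CH^j(X)$ lifts to $\CHW^j(X,\sO(t))$ exactly when $\Sq_t$ kills its reduction mod 2.
\item We have $\Sq_t\sigma_\lambda=\sum\sigma_\mu$, where $\mu$ runs through the diagrams in the frame obtained from $\lambda$ by adding a box in a row $s$ and a column $c$ with $s+c+t$ odd.
\item If $\Sq_t\sigma_\lambda=0$, then for the standard resolution $f\colon Y_\lambda\to X$ of the Schubert variety, $\omega_f\otimes f^*\sO(t)$ has a canonical orientation. The oriented class $\tilde\sigma_\lambda=f_*(1)\in\CHW^{|\lambda|}(X,\sO(t))$ lifts $\sigma_\lambda$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:count}
Consider oriented Schubert classes whose codimensions add up to $kr$ and whose twists add up to $n$ mod 2.
\begin{enumerate}
\item Their product has degree $u\langle1\rangle+v\langle-1\rangle\in\op{GW}(F)$, with integers $u,v\geq0$ independent of $F$. Here $u+v$ is the classical count and $u-v$ is the signed real count. If one of the classes is torsion in $\bI$-cohomology, then $u=v$.
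\item Let $[W]$ be a closed point, with residue field $F'$, at which $\op{SL}_n(F)$-translates of the Schubert varieties meet transversally and over which the resolutions are isomorphisms. Then $[W]$ contributes $\op{tr}_{F'/F}\langle\det\xi_W\rangle$, where $\xi_W$ is the isomorphism from $T_{[W]}X$ to the sum of the normal spaces.
\end{enumerate}
\end{theorem}

The proof in \cite{schubert} starts from the presentation of the cohomology rings in \cite{grass}, which is obtained by first treating $\op{BGL}_n$ and then the finite Grassmannians, by inductions with localization sequences. That presentation is also the base case for the work of Hudson, Matszangosz and Wendt on flag varieties \cite{hmw}. Yang \cite{yang} obtains the additive structure by splitting Milnor--Witt motives. Liu and Liu \cite{liu} determine the cellular complex of Morel and Sawant \cite{ms} for all split flag varieties, which again gives additive information.

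We reverse the order of \cite{schubert} and compute the groups first. The standard identities for Pontryagin classes then follow in a few lines, because the groups in which they could fail are zero or of rank one. These identities define $\phi$, not only for $G$ but for every resolved Schubert variety in $G$. The key observation is that $\phi$ sends the class of a point to the class of a point, up to sign, since both are products of Euler classes. Classical Schubert duality then identifies $\fS_\alpha$ with the Schubert class of $D\alpha$. Thus we need no classifying spaces, no motives, no induction on $k$ and $n$, and no Wu formula.

Several ingredients are known. Cellular computations for real Grassmannians go back to Ehresmann \cite{ehresmann}. Reading off a boundary coefficient from the parity of a normal determinant is the method of Matszangosz \cite{matszangosz} and of \cite{liu}; Lemma~\ref{lem:boundary} is a coordinate proof of the Grassmannian case. The pairing of diagrams in Proposition~\ref{prop:groups} is a variant of the decomposition in \cite{yang}. The splitting of $\bI$-cohomology and the fiber product found there appear in \cite{grass} and \cite{hw}. Even diagrams and the canonical bundles of the resolutions are due to Balmer and Calm\`es \cite{bc}. For the rational cohomology of real Grassmannians, the identification of doubled Schubert classes with the $\fS_\alpha$ is proved with circle actions in \cite{fm,matszangosz}. What we contribute is the route just described, in particular the proofs in Section~\ref{sec:mult}. We do not discuss the comparison with triangular Witt groups, which \cite{schubert} derives as a corollary.

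\emph{Structure of the paper:} Section~\ref{sec:recall} lists the general facts we use. The groups are computed in Section~\ref{sec:add} and the resolutions are oriented in Section~\ref{sec:res}. Section~\ref{sec:mult} determines the multiplication, and Section~\ref{sec:count} treats refined counts.

\section{Recollection on Gersten complexes and Borel classes}\label{sec:recall}

\subsection{Gersten complexes}
We refer to \cite{fasel:ring,fasel:memoir,fasel:lectures} for the following. For a line bundle $\sL$ on a smooth variety $Y$, the groups $\HH^\bullet(Y,\bW(\sL))$ are the cohomology of a complex of $\op{W}(F)$-modules with terms
\[
\bigoplus_{x\in Y^{(j)}}\op{W}\bigl(\kappa(x),\det(\mathfrak m_x/\mathfrak m_x^2)^\vee\otimes\sL\bigr).
\]
In these twisted groups, $\langle1\rangle\otimes g\ell=\langle g\rangle\otimes\ell$ for $g\in\kappa(x)^\times$. Let $g_1,\dots,g_j,z$ be a regular system of parameters at a point $y$, let $x$ be the generic point of $g_1=\dots=g_j=0$, and let $\ell$ generate $\sL$ at $y$. Put $\gamma=g_1\wedge\dots\wedge g_j$. The component of the differential $d$ from $x$ to $y$ is the second residue, so
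\begin{equation}\label{eq:residue}
\langle z^\nu\rangle\otimes\gamma^\vee\otimes\ell\longmapsto
\begin{cases}0&\nu\text{ even},\\
\pm\langle1\rangle\otimes(\gamma\wedge z)^\vee\otimes\ell&\nu\text{ odd}.\end{cases}
\end{equation}
There are analogous complexes in weight $q$, with $\op{W}$ replaced in degree $j$ by $\op{I}^{q-j}$, by $\op{K}^{\rm M}_{q-j}$, or by their fiber product over $\op{I}^{q-j}/\op{I}^{q-j+1}$. Their cohomology groups in degree $q$ are $\HH^q(Y,\bI^q(\sL))$, $\CH^q(Y)$ and $\CHW^q(Y,\sL)$.

All these theories are homotopy invariant. They have pullbacks, products, and proper pushforwards with a projection formula. Their Thom classes are compatible with transversal pullbacks and intersections. In particular, Euler classes are multiplicative, and the Euler class of a bundle is the pushforward of $1$ from the zero scheme of a transversal section. An \emph{orientation} of a line bundle is an isomorphism with a square, and twists which differ by a square are identified.

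Let $\rho\colon\HH^j(Y,\bI^j(\sL))\to\Ch^j(Y)$ be the reduction and $\beta_\sL\colon\Ch^{j-1}(Y)\to\HH^{j}(Y,\bI^{j}(\sL))$ the Bockstein map. On any smooth variety,
\begin{equation}\label{eq:sq}
\rho\circ\beta_\sL=\Sq_\sL
\end{equation}
by \cite[Theorem 1.1]{totaro} and \cite[Theorem 3.4.1]{af}.

\subsection{Borel classes}
The Thom classes make $\bW$-cohomology $\op{SL}$-oriented, cf.\ \cite[Section 2]{levine}, so the theory of Panin and Walter \cite{pw} applies. For the tautological rank 2 symplectic bundle $\sU$ on the affine variety $\op{HP}^m$, it gives
\begin{equation}\label{eq:hp}
\HH^\bullet(\op{HP}^m,\bW)=\op{W}(F)[\zeta]/(\zeta^{m+1}),\qquad\zeta=\ee(\sU).
\end{equation}
A symplectic bundle $\sM$ of rank $2m$ has natural Borel classes $\bb_i(\sM)\in\HH^{2i}(Y,\bW)$, $0\leq i\leq m$. The total class is multiplicative for orthogonal sums and equals $1$ for trivial bundles, and $\bb_m(\sM)=(-1)^m\ee(\sM)$. The Pontryagin classes of a vector bundle are defined as
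\[
\pp_i(\sE)=(-1)^i\bb_{2i}(\sE\oplus\sE^\vee).
\]
They vanish for $2i>\op{rk}\sE$.

\subsection{Conventions}
We fix a basis $v_1,\dots,v_n$ of $V=F^n$. It defines the flag $V_j=\langle v_1,\dots,v_j\rangle$ and trivializes all $\det V_j$. Our cells, resolutions and orientations are defined over $\mathbb Z$, where the only global units on them are $\pm1$. Since $\langle-1\rangle=-1$ in $\op{W}(F)$, another integral identification of twists can only change a class in $\bW$-cohomology by a sign. The symbol $\pm$ always denotes a sign independent of $F$.

Some of our references assume that $F$ is perfect, which is harmless. The computation of the groups in Section~\ref{sec:add} works over any $F$ and gives bases defined over the prime field, so that all identities between these classes can be checked there. For Theorem~\ref{thm:count}(2) one may pass to the perfect closure, which does not change $\op{GW}(F)$.

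\section{Additive structure via Schubert cells}\label{sec:add}

\subsection{The boundary of a cell}
A diagram $\lambda$ in the $k\times r$ frame corresponds to the subset $K=\{i_1<\dots<i_k\}$ of $\{1,\dots,n\}$ with $i_s=r+s-\lambda_s$. Let $U_K\subset X$ be the chart on which the Pl\"ucker coordinate $\pi_K\in\Gamma(X,\sO(1))$ is invertible. A subspace in $U_K$ has a unique basis
\[
w_i=v_i+\sum_{j\notin K}x_{ij}v_j,\qquad i\in K.
\]
The Schubert cell $\Omega_\lambda\subset U_K$ is given by the $|\lambda|$ equations $x_{ij}=0$, $i<j$. Its closure $\Sigma_\lambda$ is the union of the $\Omega_\mu$ with $\mu\supseteq\lambda$. Fix a twist $t$, and define a cochain at the generic point of $\Omega_\lambda$ by
\[
[\lambda]=\langle1\rangle\otimes\Bigl(\bigwedge_{i<j}x_{ij}\Bigr)^{\vee}\otimes\pi_K^t,
\]
with the factors in lexicographic order.

\begin{lemma}\label{lem:boundary}
We have $d[\lambda]=\sum\pm[\mu]$, where $\mu$ runs through the diagrams in the frame obtained from $\lambda$ by adding a box $(s,c)$ with $s+c+t$ odd.
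\end{lemma}

\begin{proof}
By \eqref{eq:residue}, there is no residue at points of $\Omega_\lambda$. The other codimension one points of $\Sigma_\lambda$ are the generic points of the cells $\Omega_\mu$, where $\mu$ has one more box $(s,c)$, $c=\lambda_s+1$. The subset $K'$ of $\mu$ arises from $K$ by replacing $i_s=m+1$ by $m\notin K$. Let $y_{ij}$ be the coordinates on $U_{K'}$ and put $z=y_{m,m+1}$. One step of row reduction gives $\pi_K=\pm z\pi_{K'}$ and, for $i\in K\cap K'$ and $j\notin K\cup K'$,
\[
x_{m+1,j}=\frac{y_{mj}}{z},\qquad x_{im}=-\frac{y_{i,m+1}}{z},\qquad x_{ij}=y_{ij}-\frac{y_{i,m+1}\,y_{mj}}{z}.
\]
The equations of $\Omega_\lambda$ consist of $\lambda_s$ coordinates of the first kind (those with $j>m+1$), $s-1$ of the second kind (those with $i<m$), and those of the third kind with $i<j$. In the last case we have $i<m$ or $j>m+1$.

Hence, where $z\neq0$, these equations arise by a triangular substitution from the equations of $\Omega_\mu$ other than $z$. Its determinant is $\pm z^{-(\lambda_s+s-1)}$. So $\Sigma_\lambda\cap U_{K'}$ is a coordinate subspace, in which $\Omega_\mu$ is the hyperplane $z=0$. Now apply \eqref{eq:residue} with $\nu=\lambda_s+s-1+t\equiv s+c+t \bmod 2$.
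\end{proof}

\subsection{Even diagrams}\label{sec:even}
The boundary of $\lambda$ is a path of $n$ steps from the upper right to the lower left corner of the frame. Its $i$-th step is vertical exactly when $i\in K$. Following \cite{bc}, we call $\lambda$ \emph{even} if the segments inside the frame, i.e., those between consecutive turns, have even length.

Let $(x,y)$ be the lattice point $x$ rows below and $y$ columns to the right of the upper left corner. Then $\lambda$ is even if and only if all turns are congruent mod 2 to the same $(\delta,\epsilon)\in\{0,1\}^2$. Its \emph{twist} is $\delta+\epsilon$ mod 2. If $\delta=1$, the first turn lies on the right edge, so the first row is full and $r\equiv\epsilon$. If $\epsilon=1$, the last turn lies on the bottom edge, so the first column is full and $k\equiv\delta$. After removing this row and column, all turns have even coordinates, so a double $D\alpha$ remains. Conversely, these parity conditions ensure that adding the row and column to a double gives an even diagram. This is the list \eqref{eq:types}.

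We need one more description. Call $\{m,m+1\}\subseteq\{1,\dots,n\}$ a \emph{domino} if $m+r+t$ is odd; the dominoes are disjoint. We say that $K$ \emph{splits} a domino if it contains exactly one of its elements. The point reached after $m$ steps has $x+y\equiv m+r$, and consecutive turns share a coordinate. Therefore $\lambda$ is even of twist $t$ if and only if $K$ splits no domino. For the same reason, the terms of $d[\lambda]$ are obtained by moving one element of $K$ from $m+1$ to $m$ inside a split domino.

\subsection{The groups}
Let $C^\bullet$ be the free $\op{W}(F)$-module on the cochains $[\lambda]$. It is a complex by Lemma~\ref{lem:boundary}. Let $E^\bullet$ be the span of the even diagrams of twist $t$, let $B^\bullet=dC^{\bullet-1}$, and write $I=\op{I}(F)$.

\begin{proposition}\label{prop:groups}
There is a decomposition $C=E\oplus A\oplus B$ into free graded modules, with $dE=0$ and $d\colon A\xrightarrow{\cong}B$. Moreover,
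\begin{align*}
\HH^j(X,\bW(\sO(t)))&=E^j,\\
\HH^j(X,\bI^j(\sO(t)))&=E^j\oplus B^j/IB^j,\\
\CHW^j(X,\sO(t))&=\CH^j(X)\times_{\Ch^j(X)}\HH^j(X,\bI^j(\sO(t))).
\end{align*}
\end{proposition}

\begin{proof}
We have seen that $dE=0$. The remaining diagrams come in pairs $(\lambda,\lambda')$, whose subsets differ only in their first split domino $\{m,m+1\}$: that of $\lambda$ contains $m+1$, and that of $\lambda'$ contains $m$. Let $A$ be spanned by the first members $[\lambda]$. A move in a later domino does not affect the first split one, so $d[\lambda]\in\pm[\lambda']+A$. We may therefore replace each basis element $[\lambda']$ by $d[\lambda]$. This gives the decomposition.

In each Gersten complex of Section~\ref{sec:recall}, consider the cochains at the generic points of the cells whose coefficients, with respect to the $[\lambda]$, come from $F$. They form a subcomplex, because of Lemma~\ref{lem:boundary} and because constant Milnor symbols have no residues. Filter both complexes by the closed subsets $\bigcup_{|\lambda|\geq j}\Omega_\lambda$. On graded pieces, the inclusion is a sum of inclusions of the constants into the Gersten complexes of the affine spaces $\Omega_\lambda$. By homotopy invariance, it is a quasi-isomorphism.

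For $\bW$, the subcomplex is $C$. For $\bI^j$, it is $IC^{j-1}\to C^j\to C^{j+1}$ around degree $j$. This proves the first two formulas. For the fiber product in weight $j$, the $j$-cocycles are the pairs in $\CH^j(X)\times(E^j\oplus B^j)$ which agree in $\Ch^j(X)=C^j/IC^j$, and the coboundaries are $0\times IB^j$. This proves the third.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3) and Theorem~\ref{thm:lift}(1), (2)]
In the description above, $\rho$ is reduction mod $I$, and the Bockstein map sends the class of $x\in C^{j-1}$ to the class of $dx$. So the torsion is $B^j/IB^j$. It is killed by $I$, and it injects into $C^j/IC^j$ because $B^j$ is a direct summand. It is the kernel of the ring homomorphism to $\bW$-cohomology, hence an ideal.

By \eqref{eq:sq}, $\Sq_t$ is $d$ mod $I$, so Lemma~\ref{lem:boundary} gives the formula for $\Sq_t\sigma_\lambda$. The kernel of $\Sq_t$ is $(E\oplus B)/I(E\oplus B)$, which is the image of $\rho$. The fiber product now gives the lifting criterion.
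\end{proof}

The proposition also shows that a Chow--Witt class is determined by its images in the Chow ring and in $\bW$-cohomology. So it only remains to multiply in $\bW$-cohomology.

\section{Orientations of the resolutions}\label{sec:res}

Let $0=d_0<d_1<\dots<d_h=k$ mark the ends of the blocks of equal parts in $(\lambda_1,\dots,\lambda_k)$. Put $m_s=d_s-d_{s-1}$ and $q_s=r-\lambda_{d_s}$, so that $0\leq q_1<\dots<q_h$. The resolution used in \cite{bc,schubert} is
\[
Y_\lambda=\{P_1\subset\dots\subset P_h\mid\dim P_s=d_s,\ P_s\subseteq V_{d_s+q_s}\},\qquad f(P_\bullet)=P_h.
\]
It carries bundles $\sA_s=P_s/P_{s-1}$ and $\sQ_s=V_{d_s+q_s}/P_s$ of ranks $m_s$ and $q_s$; we set $P_0=\sQ_0=0$. Choosing the $P_s$ in turn exhibits $Y_\lambda$ as a tower of Grassmann bundles, with tautological sequences
\begin{equation}\label{eq:taut}
0\to\sA_s\to\sQ_{s-1}\oplus(\text{trivial bundle})\to\sQ_s\to0.
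\end{equation}
The relative tangent bundles are $\op{Hom}(\sA_s,\sQ_s)$. Hence $\dim Y_\lambda=\sum m_sq_s$ and, with $q_{h+1}=0$,
\begin{equation}\label{eq:canonical}
\omega_{Y_\lambda}\cong\bigotimes_s(\det\sA_s)^{q_s}\otimes(\det\sQ_s)^{-m_s}\cong\bigotimes_s(\det P_s)^{m_s+q_s-q_{s+1}}.
\end{equation}
Over $U_K$, the space $P_s$ has to be the span of $w_{i_1},\dots,w_{i_{d_s}}$, and the conditions $P_s\subseteq V_{d_s+q_s}$ become the equations of $\Omega_\lambda$. Thus $f$ restricts to an isomorphism $f^{-1}(U_K)\cong\Omega_\lambda$, already over $\mathbb Z$.

\begin{proof}[Proof of Theorem~\ref{thm:lift}(3)]
If $q_s>0$, the box $(d_{s-1}+1,r-q_s+1)$ can be added to $\lambda$. So the hypothesis says that $n_s=d_{s-1}+q_s+r+t$ is even whenever $q_s>0$. Since $\omega_X\cong\sO(-n)$, formula \eqref{eq:canonical} expresses $\omega_f\otimes f^*\sO(t)$ as a product of powers of the $\det P_s$. Modulo 2, the exponent is $n_s+n_{s+1}$ for $s<h$, and $n_h$ for $s=h$. It is therefore even unless $q_s=0$, in which case $\det P_s=\det V_{d_s}$ is trivialized. This is the orientation. Finally, $f_*(1)$ lifts $\sigma_\lambda$ because $f$ is birational onto $\Sigma_\lambda$.
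\end{proof}

The cocycle $f_*(1)$ is a rank one form at the generic point of $\Omega_\lambda$, given by a trivialization of the twist over the integral cell. So its image in $\bI$- or $\bW$-cohomology is
\begin{equation}\label{eq:push}
f_*(1)=\pm[\lambda].
\end{equation}
By Proposition~\ref{prop:groups}, this class is torsion unless $\lambda$ is even of twist $t$.

\section{Multiplicative structure via doubling}\label{sec:mult}

\subsection{Two identities for Pontryagin classes}
An even diagram of twist $0$ has either $4|\alpha|$ boxes or an odd number $n-1+4|\alpha|$ of boxes. By Proposition~\ref{prop:groups}, the $[D\alpha]$ with $\alpha$ in the $a\times b$ frame form a basis of $\HH^{4\bullet}(X,\bW)$, and
\begin{equation}\label{eq:gap}
\HH^j(X,\bW)=0\qquad\text{for }j\equiv2\bmod4.
\end{equation}
The next lemma is known, cf.\ \cite{ananyevskiy,grass,levine}. We prove it in order to stay independent of \cite{grass}.

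\begin{lemma}\label{lem:pontryagin}
On smooth quasi-projective varieties, the total Pontryagin class in $\bW$-cohomology is multiplicative in exact sequences. If $\sE$ has rank $2m$, then $\ee(\sE^\vee)=\ee(\sE)$ and $\pp_m(\sE)=\ee(\sE)^2$.
\end{lemma}

\begin{proof}
By Jouanolou's trick and homotopy invariance, we may assume that the base is affine. Then exact sequences split, and every bundle $\sE$ of positive rank is a pullback of $\sQ$ from $\Gr(l,l+\op{rk}\sE)$ for all large $l$. By \eqref{eq:gap}, the odd Borel classes of $\sE\oplus\sE^\vee$ vanish. So multiplicativity follows from that of the Borel classes.

Let $l$ be large and odd, and let $m>0$. In the $l\times2m$ frame, the only even diagram of twist $1$ with $2m$ boxes is the full row. Its class is $\pm\ee(\sQ)$, since its Schubert variety is the transversal zero scheme of the section $v_1$. Hence $\ee(\sQ^\vee)=g\,\ee(\sQ)$ for some $g\in\op{W}(F)$. We pull this back to the bundle $\sU^{\oplus m}$ on $\op{HP}^m$. The symplectic form identifies this bundle with its dual, and it respects the identification of twists because its determinant is the square of the Pfaffian. Thus $\zeta^m=g\zeta^m$, and $g=1$ by \eqref{eq:hp}. Pulling back to $\sE$ gives $\ee(\sE^\vee)=\ee(\sE)$.

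The symplectic orientation of $\sE\oplus\sE^\vee$ differs from the product orientation by a shuffle of sign $(-1)^m$. So $\pp_m(\sE)=\ee(\sE)\ee(\sE^\vee)=\ee(\sE)^2$.
\end{proof}

The Chow ring of a Grassmann bundle is generated over that of the base by the Chern classes of the two tautological bundles, subject only to the Whitney relation \cite[Example 14.6.6]{fulton}. By the lemma, the algebra homomorphism $\phi$ of Theorem~\ref{thm:main} therefore exists. By the classical Giambelli formula, $\phi(\sigma_\alpha)=\fS_\alpha$, and $\fS_\alpha=0$ if $\alpha$ leaves the $a\times b$ frame.

\subsection{Comparison of degrees}
In this subsection, $k=2a$ and $r=2b$. For $\alpha$ in the $a\times b$ frame, the resolution $Y_{D\alpha}\to X$ is obtained from $Y_\alpha\to G$ by doubling all $d_s$ and $q_s$. We mark its bundles with a hat. By \eqref{eq:canonical}, its canonical bundle is oriented, so there is a degree map $\int$ from its top $\bW$-cohomology to $\op{W}(F)$. This includes $X=Y_{D\emptyset}$.

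\begin{proposition}\label{prop:degree}
For all $x\in\CH^{ab-|\alpha|}(G)$ we have
\[
\int_X\phi(x)\,[D\alpha]=\pm\deg(x\,\sigma_\alpha),
\]
with a sign depending only on $\alpha$ and the frame.
\end{proposition}

\begin{proof}
By \eqref{eq:taut}, the ring $\CH^\bullet(Y_\alpha)$ is generated by the Chern classes of the $\sA_s$ and $\sQ_s$, subject only to $\cc(\sA_s)\cc(\sQ_s)=\cc(\sQ_{s-1})$. So Lemma~\ref{lem:pontryagin} gives a ring homomorphism
\[
\phi_\alpha\colon\CH^\bullet(Y_\alpha)\to\HH^{4\bullet}(Y_{D\alpha},\bW),\qquad
\cc_i(\sA_s)\mapsto\pp_i(\hat\sA_s),\quad\cc_i(\sQ_s)\mapsto\pp_i(\hat\sQ_s).
\]
It satisfies $\phi_\alpha f^*=f^*\phi$, because $f^*\sQ$ is the sum of $\sQ_h$ and a trivial bundle. By \eqref{eq:push} and the projection formula, it suffices to show that $\int\phi_\alpha(y)=\pm1$ for the class $y$ of a rational point, which generates $\CH_0(Y_\alpha)$.

The vectors $v_j$ with $d_{s-1}<j\leq d_s$ give $m_s$ sections of $\sQ_s$. Together they form a section of $\bigoplus_s\sQ_s^{\oplus m_s}$, a bundle of rank $\dim Y_\alpha$. Its zero scheme is defined by $V_{d_s}\subseteq P_s$ for all $s$. Over any base ring this is the single point $P_s=V_{d_s}$, so the zero is transversal over $\mathbb Z$. Consequently
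\[
y=\prod_s\cc_{q_s}(\sQ_s)^{m_s},\qquad\phi_\alpha(y)=\prod_s\pp_{q_s}(\hat\sQ_s)^{m_s}=\prod_s\ee(\hat\sQ_s)^{2m_s}.
\]
The same construction on $Y_{D\alpha}$ shows that the last product is the class of a rational point with an integral orientation. Its degree is $\pm1$.
\end{proof}

\begin{proposition}\label{prop:giambelli}
We have $\fS_\alpha=\pm[D\alpha]$.
\end{proposition}

\begin{proof}
Write $\phi(\sigma_\alpha)=\sum_{|\gamma|=|\alpha|}g_\gamma[D\gamma]$ with $g_\gamma\in\op{W}(F)$. Let $\gamma^\vee$ be the complement of $\gamma$ in the $a\times b$ frame, so that the $\sigma_{\gamma^\vee}$ form the basis dual to the $\sigma_\gamma$. Multiply by $\phi(\sigma_{\gamma^\vee})$ and integrate. By Proposition~\ref{prop:degree}, the right side gives $\pm g_\gamma$. By the same proposition for the empty diagram, the left side gives $\pm\deg(\sigma_{\gamma^\vee}\sigma_\alpha)$. Thus $g_\alpha=\pm1$, and $g_\gamma=0$ for $\gamma\neq\alpha$.
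\end{proof}

\subsection{Arbitrary parities and twists}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1), (2)]
We first extend Proposition~\ref{prop:giambelli} to all $k$ and $r$. Choose $k',r'\in\{0,1\}$ with $k+k'$ and $r+r'$ even, and embed $X$ in $\Gr(k+k',F^{r'}\oplus V\oplus F^{k'})$ by $W\mapsto0\oplus W\oplus F^{k'}$. The tautological bundles change by trivial summands, so $\fS_\alpha$ restricts to $\fS_\alpha$. For $\alpha$ in the $a\times b$ frame, the preimage of $\Sigma_{D\alpha}$ is $\Sigma_{D\alpha}$, and the equations $x_{ij}$ of its open cell restrict to the corresponding equations on $X$. A class of degree $4|\alpha|$ supported on $\Sigma_{D\alpha}$ is determined at the generic point, where $[D\alpha]$ is the Thom class of these equations. So $[D\alpha]$ restricts to $[D\alpha]$, and $\fS_\alpha=\pm[D\alpha]$ holds on $X$. Thus $\phi$ maps a basis to a basis and is an isomorphism.

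Now take a type $(\delta,\epsilon)$ from \eqref{eq:types}, and consider the sub-Grassmannian
\[
\iota\colon X'=\{W\mid V_\delta\subseteq W\subseteq V_{n-\epsilon}\}\hookrightarrow X,
\]
whose frame is $(k-\delta)\times(r-\epsilon)$; it may be a point. We have $\iota_*(1)=\theta$. Indeed, for the types $(0,1)$ and $(1,0)$, the variety $X'$ is the transversal zero scheme of a section of $\sS^\vee$ or $\sQ$, and $\ee(\sS^\vee)=\ee(\sS)$ by Lemma~\ref{lem:pontryagin}. For the type $(1,1)$, the normal determinant is $\sO(2)$, and $\iota_*(1)$ is the definition of $\mathrm{R}$.

Again $\iota^*\fS_\alpha=\fS_\alpha$, so the projection formula gives $\theta\fS_\alpha=\iota_*\fS_\alpha$. This is zero if $D\alpha$ leaves the frame of $X'$. Otherwise it is $\pm\iota_*[D\alpha]=\pm[\lambda]$, where $\lambda$ is the even diagram given by $(\delta,\epsilon)$ and $\alpha$, since $\iota$ maps $\Omega_{D\alpha}$ isomorphically onto $\Omega_\lambda$. Together with Proposition~\ref{prop:groups} and \eqref{eq:push}, this proves (1).

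It remains to check the four relations. The squares of the Euler classes are given by Lemma~\ref{lem:pontryagin}. The product $\ee(\sS)\ee(\sQ)$ is the Euler class of a trivial bundle, hence zero. Finally, $\mathrm{R}^2=0$ by \eqref{eq:gap}, because $n-1$ is odd when $\mathrm{R}$ occurs.
\end{proof}

\section{Enumerative consequences}\label{sec:count}

Since $\omega_X\cong\sO(-n)$, a class of codimension $kr$ and twist $n$ mod 2 has a degree in $\op{GW}(F)$. The group $\op{SL}_n(F)$ is generated by elementary matrices, so by homotopy invariance it does not change the oriented classes. The condition on the resolutions in Theorem~\ref{thm:count}(2) holds on the open cells. It holds everywhere for the smooth Schubert varieties, which are the sub-Grassmannians $\{V_i\subseteq W\subseteq V_j\}$.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Part (2) is the usual local computation, as in \cite{kw,schubert}. Near $[W]$, each class is the Thom class of an oriented normal bundle. By transversality, their product is the Thom class of the point, oriented by the sum of the normal spaces. This is $\langle\det\xi_W\rangle$ times the Thom class oriented by $T_{[W]}X$, where the determinant is taken with respect to the two orientations. Transversality also makes $F'/F$ separable, so the pushforward to $F$ is $\op{tr}_{F'/F}$.

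For (1), recall that an element of $\op{GW}(F)$ is determined by its rank and its Witt class. The rank of the degree is the classical intersection number $N$. In $\bW$-cohomology, each factor is $0$ or of the form $\pm\theta\fS_\alpha$. By Theorem~\ref{thm:main}, the product is an integer multiple of the class of the full frame, which has degree $\pm1$. So the Witt class is $M\langle1\rangle$ for an integer $M$ independent of $F$, and $M=0$ if a factor is torsion.

Over $\mathbb R$, general translates meet transversally and only in their open cells, by Kleiman's theorem \cite{kleiman}. By (2), the degree is then a quadratic form of rank $N$ whose signature $M$ is the signed count of real solutions. Hence $u=(N+M)/2$ and $v=(N-M)/2$ are nonnegative integers. Over any $F$, the form $u\langle1\rangle+v\langle-1\rangle$ has the required rank and Witt class.
\end{proof}

\begin{example}
For $0<i<j$, let $\alpha$ be the $i\times(j-i)$ rectangle. The class $\tilde\sigma_{D\alpha}^4$ on $\Gr(4i,4j)$ counts the subspaces which meet each of four general $2j$-dimensional subspaces in dimension $2i$. By Vakil's count, recalled in \cite[Section 9.2]{schubert}, $\deg\sigma_{D\alpha}^4=\binom{2j}{2i}$ on $X$ and $\deg\sigma_\alpha^4=\binom ji$ on $G$. Normalize the orientation of $X$ so that the point class $\ee(\sQ)^k$ has degree $1$. Since $[D\alpha]^4=\phi(\sigma_\alpha^4)$, the refined count is
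\[
\frac12\left(\binom{2j}{2i}+\binom ji\right)\langle1\rangle+\frac12\left(\binom{2j}{2i}-\binom ji\right)\langle-1\rangle,
\]
in agreement with \cite[Theorem 1.5]{schubert}.
\end{example}

\end{document}
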